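\documentclass[a4paper,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{tikz-cd}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\orb}{\mathcal{O}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Infinite towers of hyperbolic L-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct closed hyperbolic $3$-manifolds with an infinite tower of finite covers, all of which are L-spaces. Some of these towers are arithmetic, so there are infinitely many arithmetic hyperbolic L-spaces. We also find a closed hyperbolic $3$-manifold whose number of L-space covers grows exponentially with the degree. Every one of these manifolds is the double branched cover of an alternating link.
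\end{abstract}

\maketitle

\section{Introduction}

A rational homology $3$-sphere $Y$ is an \emph{L-space} if its Heegaard Floer homology $\widehat{HF}(Y)$ is free of rank $|H_1(Y;\Z)|$. For a closed oriented $3$-manifold $Y$, consider the numbers
$$\ell_n(Y)=\#\{\text{L-spaces, up to homeomorphism, which are $n$-fold covers of } Y\}.$$
If $Y$ is spherical, then it has finitely many covers and all are L-spaces \cite{OS-lens}. If $Y$ is a rational homology sphere with Sol geometry, then it has infinitely many covers of the same kind, and these are L-spaces too \cite{BGW}. If $Y$ is hyperbolic, then by Agol's theorem \cite{Agol} some finite cover has positive first Betti number, and no further cover of that one is an L-space. This leaves the following question.

\begin{question}\label{mainquestion}
Can a closed hyperbolic $3$-manifold have infinitely many L-space covers? Is there an infinite tower of hyperbolic L-spaces? Are there infinitely many arithmetic hyperbolic L-spaces?
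\end{question}

One reason to ask comes from the L-space conjecture. It predicts that an irreducible rational homology sphere is an L-space exactly when its fundamental group is not left-orderable \cite{BGW}, and exactly when it has no co-orientable taut foliation. So Question \ref{mainquestion} asks how long such structures can be avoided as one passes to covers. A second reason is that arithmetic L-spaces are the input to the constructions of hyperbolic $4$-manifolds with vanishing Seiberg--Witten invariants by Agol--Lin \cite{AL} and Battista--Ferrari--Santoro \cite{BFS}.

With rational homology spheres in place of L-spaces, the answers are known to be positive. Towers were found by Baker--Boileau--Wang \cite{BBW}, and towers with growing injectivity radius by Calegari--Dunfield \cite{CD} and Boston--Ellenberg \cite{BE}. Further families are due to Ferrari--Kolpakov--Reid \cite{FKR} and Lin--Lipnowski \cite{LL}. For L-spaces, Lidman--Manolescu \cite{LM} proved that the property passes \emph{down} certain regular covers, and finitely many arithmetic examples were found by computer in \cite{BFS}. The two usual sources of infinitely many hyperbolic L-spaces are the Dehn fillings of a fixed manifold and the cyclic branched covers of a fixed knot. Both consist of covers of orbifolds of bounded volume, so by Borel's finiteness theorem \cite{Borel} each such family has only finitely many arithmetic members. To our knowledge, all three parts of Question \ref{mainquestion} were open. We answer them in the affirmative.

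\begin{theorem}\label{towers}
For each $k\geq 3$ there are closed hyperbolic L-spaces $Y_{k,1},Y_{k,2},\ldots$ such that $Y_{k,mn}$ is an $m$-fold cover of $Y_{k,n}$ for all $m,n\geq 1$. Each is the double branched cover of a non-split alternating link. As $k$ varies, they represent infinitely many commensurability classes.
\end{theorem}

\begin{theorem}\label{arithmetic}
For $k=3,4,6$ and all $n\geq1$, the L-space $Y_{k,n}$ is arithmetic. Its invariant trace field is $\Q(\sqrt{-7})$, $\Q(\sqrt{-3})$, $\Q(\sqrt{-15})$, respectively.
\end{theorem}

The L-space conjecture is known for double branched covers of alternating links (Theorem \ref{altfacts}), so Theorems \ref{towers} and \ref{arithmetic} have the following consequence.

\begin{corollary}
There is an infinite tower $Y_{3,1}\leftarrow Y_{3,2}\leftarrow Y_{3,4}\leftarrow\cdots$ of double covers of closed arithmetic hyperbolic $3$-manifolds in which no manifold has a left-orderable fundamental group or a co-orientable taut foliation.
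\end{corollary}

It may help to see the mechanism for a single double cover first. Let $L$ be a $2$-periodic link with axis $a$, and let $\overline L\cup\overline a$ be the quotient. Issa and Turner \cite{IT} study the $\Z/n\times\Z/2$ branched cover of $\overline L\cup\overline a$, in a construction which also appears in \cite{MV}. They carry out the two branchings in either order, and so trade the $n$-fold cyclic branched cover $\Sigma_n(L)$ for the double branched cover of a lifted link. For certain two-bridge links they then obtain infinitely many L-spaces from one diagram, because every lift of an alternating pattern is alternating.

We apply this idea to unbranched covers. When $n=2$, the covering group contains a third involution, and this one acts freely. Its quotient is the double branched cover of the whole link $\overline L\cup\overline a$:
$$
\begin{tikzcd}[column sep=large]
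\Sigma_2(L) \ar[r,"\text{unbranched}"] \ar[d] & \Sigma_2(\overline L\cup\overline a) \ar[d]\\
(S^3,L) \ar[r] & (S^3,\overline L\cup\overline a).
\end{tikzcd}
$$
If the axis is placed \emph{in} the projection sphere, then $L$ and $\overline L\cup\overline a$ can both be alternating, and the top row is a double cover of one L-space by another. (Quotients of $2$-periodic alternating links are studied in general by Boyle \cite{Boyle}.) Now begin with an alternating link having two unlinked components which can serve as $\overline a$. Branching over one of them produces two copies of the other, so the process never stops. The covers obtained correspond to subgroups of the infinite dihedral group, which is also the source of the rational homology spheres in \cite{LL}. For instance, $Y_{3,n}$ is the double branched cover of an alternating link with $6n+9$ crossings.

With three such components the dihedral group is replaced by $\Z/2*\Z/2*\Z/2$, and there are far more covers.

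\begin{theorem}\label{counting}
There is a closed hyperbolic $3$-manifold $Y$ such that $\ell_n(Y)\geq 3^n$ for all sufficiently large $n$.
\end{theorem}

The covers we construct have three features in common, all of which are immediate from Proposition \ref{unfold}.
\begin{enumerate}
\item Their fundamental groups split nontrivially, so they are Haken.
\item Those of degree greater than two are irregular.
\item The covers of a given manifold share a nontrivial subgroup, so their injectivity radii are bounded above.
\end{enumerate}
Our method therefore does not reach the analogue of the theorem of \cite{CD,BE}.

\begin{question}
Is there a tower of hyperbolic L-spaces whose injectivity radius tends to infinity?
\end{question}

\subsection{Organization}
Section \ref{graphs} sets up notation for alternating links and their orbifolds. The covers are constructed in Section \ref{rings}. Section \ref{hyperbolic} establishes hyperbolicity and proves Theorem \ref{towers}. Theorems \ref{arithmetic} and \ref{counting} are proved in Sections \ref{arith} and \ref{count}, respectively.

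\section{Alternating links and weighted graphs}\label{graphs}

Fix a sphere $S^2$ in the oriented $3$-sphere. A \emph{weighted graph} is a finite connected graph $G\subset S^2$ without loops, with a positive integer $m_e$ attached to each edge $e$.

\begin{definition}\label{linkdef}
For each edge $e$, choose a short arc $a_e\subset S^2$ crossing $e$ once. Draw a small circle in $S^2$ around each vertex. For each edge $e$, stretch the circles at its two endpoints along $e$ until they run parallel to $a_e$, one on each side. Replace these two parallel strands by two strands making $m_e$ right-handed half-twists about $a_e$. We call this the \emph{twist box} of $e$. The resulting link is $L(G)$, and we write $Y(G)=\Sigma_2(L(G))$.
\end{definition}

The definition uses the orientation of $S^3$ but no orientation of $S^2$. It produces a connected alternating diagram, whose Tait graph is obtained from $G$ by replacing each edge $e$ with $m_e$ parallel edges. Hence $L(G)$ is non-split \cite{Menasco}. We need no more Floer theory than the following.

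\begin{theorem}\label{altfacts}
The double branched cover of a non-split alternating link is an L-space \cite{OS-double}. Its fundamental group is not left-orderable \cite{BGW}, and it has no co-orientable taut foliation \cite{OS-genus,Bowden,KR}.
\end{theorem}

For a link $L\subset S^3$, let $\orb(L)$ be the orbifold with underlying space $S^3$ and cone angle $\pi$ along $L$. Its fundamental group $\pi(L)$ is generated by meridians. The group $\pi_1(\Sigma_2(L))$ is the kernel of the homomorphism $\epsilon_L\colon\pi(L)\to\Z/2$ which is nonzero on every meridian. We abbreviate $\orb(L(G))$ and $\pi(L(G))$ to $\orb(G)$ and $\pi(G)$.

\begin{lemma}\label{liftlemma}
Let $L$ and $L'$ be nonempty links, and let $\orb(L')\to\orb(L)$ be an orbifold covering of degree $n$. Then $\Sigma_2(L')$ is the $n$-fold unbranched cover of $\Sigma_2(L)$ corresponding to the subgroup $\pi(L')\cap\pi_1(\Sigma_2(L))$.
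\end{lemma}

\begin{proof}
The inclusion $\pi(L')\subset\pi(L)$ takes meridians to meridians, so $\epsilon_L$ restricts to $\epsilon_{L'}$. Thus $\ker\epsilon_{L'}=\pi(L')\cap\ker\epsilon_L$. This group has index $2n$ in $\pi(L)$, and hence index $n$ in $\ker\epsilon_L$.
\end{proof}

\section{Covers which are again alternating}\label{rings}

In this section we isolate the components of $L(G)$ which can serve as the axis $\overline a$, and we describe the covers branched over them.

\begin{definition}
A vertex of a weighted graph $G$ is \emph{even} if every edge at it has even weight. A nonempty set $S$ of even vertices is \emph{admissible} if no two of them are adjacent and the graph $G-S$ is nonempty and connected.
\end{definition}

Let $S$ be admissible and let $c\in S$. Each twist box at $c$ consists of full twists, so the circle around $c$ survives as a component $R_c$ of $L(G)$. We call it the \emph{ring} at $c$. Isotope $R_c$ to run along the arcs $a_e$ of the edges at $c$. Then $R_c$ bounds a disc $D_c\subset S^2$ containing $c$. In the twist box of an edge $e$ at $c$, the other strand now begins and ends outside $D_c$, and makes $m_e/2$ right-handed \emph{full} turns about $R_c$. This strand does not belong to a ring at a vertex of $S$, because no two vertices of $S$ are adjacent. For the same reason the discs $D_c$, $c\in S$, may be taken disjoint.

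Let $W$ be the free product of groups of order two, with one generator for each $c\in S$. Recording the discs which a loop crosses, in order, defines a surjection
$$f\colon\pi(G)\to W.$$
It sends meridians of $R_c$ to conjugates of $c$, and kills the meridians of the other components.

\begin{definition}
An \emph{$S$-tree} is a finite tree $T$ with a base vertex, whose edges are labelled by elements of $S$ so that edges sharing a vertex have different labels. The group $W$ acts transitively on the vertices of $T$: the generator $c$ exchanges the ends of each edge labelled $c$ and fixes all other vertices. Let $W_T$ be the stabilizer of the base vertex.
\end{definition}

An $S$-tree $T$ also determines a weighted graph $G_T$. Take one copy $G_u$ of $G$ for each vertex $u$ of $T$. For each edge $uu'$ of $T$, with label $c$, do the following.
\begin{itemize}
\item Delete the vertex $c$, and the edges at $c$, from both $G_u$ and $G_{u'}$.
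\item For each edge $e$ of $G$ joining $c$ to a vertex $v$, join the copies of $v$ in $G_u$ and $G_{u'}$ by an edge of weight $m_e/2$.
\end{itemize}
The graph $G_T$ lies in the sphere formed from the copies of $S^2$ by removing the corresponding discs $D_c$ and identifying their boundaries by the identity. It is connected, since $G$ and $G-S$ are.

\begin{proposition}\label{unfold}
Let $S$ be admissible, and let $T$ be an $S$-tree with $n$ vertices. Then the L-space $Y(G_T)$ is the $n$-fold cover of $Y(G)$ corresponding to the subgroup
$$\Gamma_T=\pi_1(Y(G))\cap f^{-1}(W_T).$$
The restriction of $f$ to $\pi_1(Y(G))$ is onto, and non-isomorphic $S$-trees give different subgroups $\Gamma_T$.
\end{proposition}

\begin{proof}
We claim that the cover of $\orb(G)$ corresponding to $f^{-1}(W_T)$ is $\orb(G_T)$.

Cut $S^3$ open along the discs $D_c$, $c\in S$, and call the result $X$. It is the union of two balls $B^+$ and $B^-$ along the planar surface $P=S^2-\bigcup_c\operatorname{int}D_c$. Each $D_c$ leaves two scars $D_c^\pm\subset\partial B^\pm$. The cover in question consists of one copy $X_u$ of $X$ for each vertex $u$ of $T$, glued as follows.
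\begin{itemize}
\item If $uu'$ is an edge labelled $c$, then $D_c^\pm$ in $X_u$ is glued to $D_c^\mp$ in $X_{u'}$.
\item If no edge at $u$ is labelled $c$, then $D_c^+$ and $D_c^-$ in $X_u$ are glued back together.
\end{itemize}

Let $\widehat S$ be the union of the copies of $P$ and the discs of the second kind. This is the sphere containing $G_T$. Each side of $\widehat S$ is a union of $n$ balls, one from each $X_u$, glued along boundary discs in the pattern of the tree $T$. Hence each side is a ball, and the underlying space of the cover is $S^3$. We orient it so that the projection preserves orientation.

It remains to find the singular set. A gluing of the second kind restores the ring $R_c$ and its twist boxes. A gluing of the first kind produces a circle $R\subset\widehat S$, near which the projection is the double cover branched over $R_c$. The cone angle along $R$ is $2\pi$, so $R$ is not singular.

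Consider an edge $e$ of $G$ from $c$ to $v$. Its strand making $m_e/2$ right-handed full turns about $R_c$ lifts to two strands, which make $m_e/2$ right-handed half-twists about an arc of $R$. At each end of this arc, one of the two strands lies in the copy of $P$ in $X_u$ and the other lies in the copy of $P$ in $X_{u'}$. This is exactly the twist box of an edge of weight $m_e/2$ joining the two copies of $v$. The rest of $L(G)$ lifts homeomorphically to each $X_u$, and its twist boxes remain right-handed. So the singular set is $L(G_T)$, as claimed. The first assertion now follows from Lemma \ref{liftlemma} and Theorem \ref{altfacts}.

Let $\mu$ be a meridian of a component of $L(G)$ other than the rings $R_c$, $c\in S$. Then $f(\mu)=1$, and $\mu$ lies outside the index two subgroup $\pi_1(Y(G))$. Hence $f(\pi_1(Y(G)))=W$, and $f(\Gamma_T)=W_T$. Finally, $W_T$ determines $T$, because $T$ is the Schreier graph of $W_T$ with its loops removed.
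\end{proof}

\section{Hyperbolicity of the manifolds $Y(G_{k,b})$}\label{hyperbolic}

All of our examples come from one family of graphs.

\begin{definition}
For $k\geq3$ and $b\geq1$, let $G_{k,b}$ be the $k$-gonal bipyramid. It consists of a cycle of length $k$ and two apexes $p$ and $q$, on opposite sides of the cycle, each joined to every vertex of the cycle. The edges of the cycle have weight $b$, and the edges at the apexes have weight $2$.
\end{definition}

The set $\{p,q\}$ is admissible, and for this set $W$ is the infinite dihedral group. We use it to compare $\orb(G_{k,b})$ with a mapping torus.

Let $\mathcal F_k$ be the $2$-sphere with cone points of orders $2,2,2,k$. The double cover of its underlying sphere branched over these four points is a torus, which we denote by $\mathcal T$.

\begin{lemma}\label{fibered}
The orbifold $\orb(G_{k,b})$ shares a finite cover with the mapping torus $\mathcal M_{k,b}$ of a homeomorphism $\phi$ of $\mathcal F_k$. The map $\phi$ fixes the cone points, and it lifts to a map of $\mathcal T$ which acts on a suitable basis of $H_1(\mathcal T)$ by
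$$\begin{pmatrix}1&0\\2&1\end{pmatrix}\begin{pmatrix}1&2b\\0&1\end{pmatrix}.$$
\end{lemma}

\begin{proof}
The cover of $\orb(G_{k,b})$ corresponding to $\ker f$ is built as in the proof of Proposition \ref{unfold}, with $T$ replaced by a bi-infinite line. In this case $X$ is the product of a sphere $\Omega$ and an interval, so the underlying space is $\Omega\times\R$. The surface $\widehat S$ is the cylinder $C\times\R$, where $C$ is the equator of $\Omega$. Each generator of $W$ acts by reflecting $\Omega$ in $C$ and reflecting $\R$ in a point, namely $1/2$ or $3/2$. The index two subgroup $\Z\subset W$ therefore acts by translation of $\R$ through even integers.

The graph in $C\times\R$ is the square grid with vertices at the angles $2\pi j/k$ and at integer heights. Its horizontal edges have weight $b$ and its vertical edges have weight $1$. The twist box of a horizontal edge consists of $b$ right-handed half-twists about a vertical line. The twist box of a vertical edge is one right-handed half-twist about a horizontal arc, which is the same as one \emph{left-handed} half-twist about the vertical edge. Between twist boxes the strands run diagonally.

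The singular set is thus a $2k$-strand braid in $\Omega\times\R$, with the following description. Mark the $2k$ points $x_j\in C$ at the angles $\pi j/k$, and start one strand between each consecutive pair.
\begin{itemize}
\item At each half-integer height, for every even $j$, the two strands next to $x_j$ make a left-handed half-twist about $x_j\times\R$.
\item At each integer height, for every odd $j$, the two strands next to $x_j$ make $b$ right-handed half-twists about $x_j\times\R$.
\end{itemize}

This braid is invariant under unit translation. It is also invariant under the dihedral group of order $2k$ generated by the rotations of $\Omega$ through $\pi$ about the points $x_j$. Let $\mathcal M_{k,b}$ be the quotient by all of these symmetries. The quotient by even translations is then a finite cover of both $\mathcal M_{k,b}$ and $\orb(G_{k,b})$.

The fiber of $\mathcal M_{k,b}$ has a cone point of order $k$, coming from the poles of $\Omega$. It has three cone points of order $2$. Two of them, $\bar x_0$ and $\bar x_1$, come from the $x_j$ with $j$ even and odd. The third, $\bar y$, comes from the strands. So the fiber is $\mathcal F_k$.

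The image of $C$ consists of two arcs $\alpha_0$ and $\alpha_1$, joining $\bar y$ to $\bar x_0$ and to $\bar x_1$. A half-twist about $x_j$ descends to a full Dehn twist about the boundary of a neighbourhood of the corresponding arc. The arcs $\alpha_0$ and $\alpha_1$ lift to simple closed curves in $\mathcal T$ which meet once, and each of these full twists lifts to the square of the Dehn twist about the lifted curve. Hence the monodromy lifts to a product of $2$ twists about one curve and $2b$ twists of the opposite sign about the other. Such a product has the stated matrix, in a basis given by the two curves.
\end{proof}

Write $\Delta_k$ and $\Lambda_{k,b}=\Delta_k\rtimes\Z$ for the fundamental groups of $\mathcal F_k$ and $\mathcal M_{k,b}$. Since $k\geq3$, the group $\Delta_k$ is a cocompact Fuchsian group.

\begin{proposition}\label{ishyperbolic}
The manifold $Y(G_{k,b})$ is hyperbolic. The group $\Lambda_{k,b}$ embeds in $\mathrm{PSL}_2(\C)$ as a cocompact lattice commensurable with $\pi_1(Y(G_{k,b}))$.
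\end{proposition}

\begin{proof}
By Lemma \ref{fibered}, there is a closed manifold $M$ which finitely covers $Y(G_{k,b})$ and is a finite regular cover of $\mathcal M_{k,b}$. The matrix in that lemma has trace $2+4b>2$, so $\phi$ is pseudo-Anosov. The manifold $M$ fibers over the circle, and a power of its monodromy is a lift of a power of $\phi$. So $M$ is hyperbolic by Thurston's theorem on mapping tori of pseudo-Anosov maps \cite{Otal}. It follows that $Y(G_{k,b})$ is irreducible, with infinite fundamental group containing no $\Z^2$. Hence it is hyperbolic, by geometrization \cite{BBBMP}.

By Mostow rigidity, the conjugation action of $\Lambda_{k,b}$ on $\pi_1(M)$ defines a homomorphism $\Lambda_{k,b}\to\mathrm{PSL}_2(\C)$ extending the holonomy of $M$. Its kernel is a finite normal subgroup, so it lies in $\Delta_k$. A cocompact Fuchsian group has no nontrivial finite normal subgroup, so the kernel is trivial.
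\end{proof}

Let $T_n$ be the $\{p,q\}$-tree which is a path with $n$ vertices, based at one end, whose edge labels are $p,q,p,\ldots$ in order. Define
$$Y_{k,n}=Y\big((G_{k,1})_{T_n}\big).$$
The graph $(G_{k,1})_{T_n}$ is a cylindrical grid of $n$ cycles of length $k$, with all weights $1$, capped at each end by a vertex with $k$ edges of weight $2$.

\begingroup
\def\thetheorem{\ref{towers}}
\begin{theorem}
For each $k\geq 3$, the manifolds $Y_{k,n}$ are hyperbolic L-spaces, each is the double branched cover of a non-split alternating link, and $Y_{k,mn}$ is an $m$-fold cover of $Y_{k,n}$. As $k$ varies, they represent infinitely many commensurability classes.
\end{theorem}
\addtocounter{theorem}{-1}
\endgroup

\begin{proof}
By Proposition \ref{unfold}, $Y_{k,n}$ is an L-space and is an $n$-fold cover of $Y(G_{k,1})$. It is hyperbolic by Proposition \ref{ishyperbolic}.

Let $W$ act on $\R$, with $q$ and $p$ acting as the reflections in $1/2$ and $3/2$. Then $W_{T_n}$ is generated by the reflections in $1/2$ and $n+1/2$. It therefore contains $W_{T_{mn}}$ with index $m$, and so $Y_{k,mn}$ covers $Y_{k,n}$ with degree $m$.

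The invariant trace field of a lattice is a number field, is a commensurability invariant, and contains $\tr^2\gamma$ for every element $\gamma$ of the lattice \cite[Chapter 3]{MR}. The lattice $\Lambda_{k,1}$ has an element of order $k$. So the invariant trace field of $Y_{k,n}$ contains $\cos(2\pi/k)$, and its degree tends to infinity with $k$.
\end{proof}

\section{Arithmeticity of the manifolds $Y_{k,n}$}\label{arith}

Throughout this section $\Delta=\Delta_k$ and $\Lambda=\Lambda_{k,1}\subset\mathrm{PSL}_2(\C)$. We compute the traces of the fiber group from the monodromy. This is the method Bowditch--Maclachlan--Reid \cite{BMR} use for punctured torus bundles. First we state the arithmeticity criterion in the form we need.

\begin{lemma}\label{criterion}
Let $F$ be a finitely generated non-elementary normal subgroup of a lattice $\Lambda\subset\mathrm{PSL}_2(\C)$. Suppose that the traces of $F$ are algebraic integers, and that its invariant trace field $K$ is imaginary quadratic. Then $\Lambda$ is arithmetic, with invariant trace field $K$.
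\end{lemma}

\begin{proof}
Let $F^{(2)}\subset\mathrm{SL}_2(\C)$ be the group generated by the squares of the lifts of elements of $F$. Its span over $K$ is a quaternion algebra, and its span $\mathcal R$ over the ring of integers of $K$ is an order in that algebra \cite[\S3.2, \S3.3]{MR}. Since $K$ is imaginary quadratic, the elements of $\mathcal R$ of determinant one project to an arithmetic lattice $\Lambda'\subset\mathrm{PSL}_2(\C)$ with invariant trace field $K$ \cite[\S8.2, \S8.3]{MR}.

Conjugation by $\Lambda$ preserves $F^{(2)}$, hence $\mathcal R$, hence $\Lambda'$. The normalizer of a lattice is again a lattice. So the normalizer of $\Lambda'$ contains both $\Lambda$ and $\Lambda'$ with finite index.
\end{proof}

Write
$$\Delta=\langle e_1,e_2,e_3\mid e_1^2,\ e_2^2,\ e_3^2,\ \gamma^k\rangle,\qquad\gamma=e_1e_2e_3.$$
Let $F_2$ be the fundamental group of the punctured torus obtained from $\mathcal T$ by removing the preimage of the cone point of order $k$. It is free on $e_1e_3$ and $e_3e_2$. Its image $F$ in $\Delta$ has index at most two and is preserved by $\phi$, so $F$ is a non-elementary normal subgroup of $\Lambda$. Choose a lift of $F_2\to F$ to $\mathrm{SL}_2(\C)$; traces of elements of $F_2$ refer to this lift.

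By Lemma \ref{fibered}, there is a basis $g_0,g_1$ of $F_2$ such that the monodromy acts on homology, up to sign, by
$$[g_0]\mapsto[g_0]+2[g_1],\qquad[g_1]\mapsto2[g_0]+5[g_1].$$
Set $x=\tr g_0$, $y=\tr g_1$ and $z=\tr g_0g_1$.

\begin{lemma}\label{traces}
Let $s=8-\tr^2\gamma$. Then $x^2$ and $y^2$ are the roots of $t^2-st+2s$. Moreover $xyz=2x^2$ and $z^2-xyz+4=0$.
\end{lemma}

\begin{proof}
Put $g_2=g_0g_1^2$, $g_3=g_1g_2^2$ and $z'=\tr g_1g_2$. The elements $g_0$, $g_1$, $g_2$, $g_3$, $g_0g_1$, $g_1g_2$ are all primitive in $F_2$. A primitive element is represented by a non-separating simple closed curve in the punctured torus, and projects to a simple closed curve in $\mathcal F_k$ with two cone points on each side. So it has infinite order in $\Delta$, and its trace is nonzero. In particular $x,y,z,z'\neq0$.

The homology classes of $g_2$ and $g_3$ are $[g_0]+2[g_1]$ and $2[g_0]+5[g_1]$. Primitive elements of $F_2$ with the same homology class are conjugate, and the monodromy is induced by conjugation in $\Lambda$. Hence $\tr g_2=\pm x$ and $\tr g_3=\pm y$.

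The trace identity gives $\tr g_2=yz-x$. Since $yz\neq0$, we must have $\tr g_2=x$. Likewise $\tr g_3=xz'-y$, and so $\tr g_3=y$. Also $z'=\tr g_0g_1^3=y\tr g_2-z$. Altogether,
\begin{equation}\label{relations}
yz=2x,\qquad xz'=2y,\qquad z+z'=xy.
\end{equation}
These give $xyz=2x^2$ and $zz'=4$, and hence $z^2-xyz+4=0$. Multiplying the last equation of \eqref{relations} by $xy$ gives
$$x^2y^2=2(x^2+y^2).$$
Furthermore,
$$\tr[g_0,g_1]=x^2+y^2+z^2-xyz-2=x^2+y^2-6.$$

The trace of the commutator is the same for every basis of $F_2$, and does not depend on the choice of lift. Lifts of the $e_i$ to $\mathrm{SL}_2(\C)$ satisfy $e_i^2=-I$. Therefore
$$[e_1e_3,\,e_3e_2]=(e_1e_3)(e_3e_2)(e_3e_1)(e_2e_3)=-\gamma^2,$$
which has trace $2-\tr^2\gamma$. We conclude that $x^2+y^2=s$ and $x^2y^2=2s$.
\end{proof}

\begingroup
\def\thetheorem{\ref{arithmetic}}
\begin{theorem}
For $k=3,4,6$ and all $n\geq1$, the L-space $Y_{k,n}$ is arithmetic. Its invariant trace field is $\Q(\sqrt{-7})$, $\Q(\sqrt{-3})$, $\Q(\sqrt{-15})$, respectively.
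\end{theorem}
\addtocounter{theorem}{-1}
\endgroup

\begin{proof}
The element $\gamma$ has order $k$. For $k=3,4,6$ this forces $\tr^2\gamma=1,2,3$, so $s=7,6,5$. The discriminant $s^2-8s$ of the polynomial in Lemma \ref{traces} is then $-7$, $-12$, $-15$.

By that lemma $x$, $y$ and $z$ are algebraic integers. Every trace of $F$ is an integer polynomial in these three, so it is an algebraic integer as well. Since $x,y\neq0$, the invariant trace field of the two-generator group $F$ is $\Q(x^2,y^2,xyz)$; see \cite[\S3.5]{MR}. By Lemma \ref{traces} this field is $\Q(\sqrt{s^2-8s})$, which is imaginary quadratic.

Lemma \ref{criterion} now shows that $\Lambda$ is arithmetic with this invariant trace field. By Propositions \ref{unfold} and \ref{ishyperbolic}, $\pi_1(Y_{k,n})$ is commensurable with $\Lambda$.
\end{proof}

\section{Counting L-space covers}\label{count}

Proposition \ref{unfold} produces many subgroups, but different subgroups can give homeomorphic covers. The next lemma limits how often this happens.

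\begin{lemma}\label{fewduplicates}
Let $Y=\HH^3/\Gamma$ be a closed hyperbolic $3$-manifold, and let $N$ be a nontrivial normal subgroup of $\Gamma$. There is a constant $A$ such that, for each $n$, at most $An$ of the index $n$ subgroups of $\Gamma$ containing $N$ give covers of any one homeomorphism type.
\end{lemma}

\begin{proof}
The limit set of $N$ is the whole sphere at infinity. So we may choose a finite set $H\subset N$ of loxodromic elements whose fixed points do not all lie on one circle. An isometry commuting with every element of $H$ fixes all of these points, and is therefore the identity.

Fix a point $o\in\HH^3$, and let $r$ be the largest distance by which an element of $H$ moves $o$. Fix a compact set $D$ with $\Gamma D=\HH^3$. Let $E$ be the finite set of elements of $\Gamma$ which move some point of $D$ by at most $r$.

Let $\Gamma_1\supset N$ have index $n$ in $\Gamma$, and choose $\gamma_1,\ldots,\gamma_n\in\Gamma$ with $\HH^3=\bigcup_i\Gamma_1\gamma_iD$. Suppose that $\Gamma_2\supset N$ gives a homeomorphic cover. By Mostow rigidity, $g\Gamma_2g^{-1}=\Gamma_1$ for some isometry $g$. After multiplying $g$ on the left by an element of $\Gamma_1$, we may assume that $go\in\gamma_iD$ for some $i$.

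For $h\in H$, the element $\gamma_i^{-1}ghg^{-1}\gamma_i$ lies in $\Gamma$, and it moves the point $\gamma_i^{-1}go\in D$ by at most $r$. Hence it lies in $E$. So there are at most $n|E|^{|H|}$ possibilities for the function $h\mapsto ghg^{-1}$ on $H$. By the choice of $H$, this function determines $g$, and hence $\Gamma_2$. We may take $A=|E|^{|H|}$.
\end{proof}

\begingroup
\def\thetheorem{\ref{counting}}
\begin{theorem}
The manifold $Y=Y(G_{6,2})$ is hyperbolic, and $\ell_n(Y)\geq3^n$ for all sufficiently large $n$.
\end{theorem}
\addtocounter{theorem}{-1}
\endgroup

\begin{proof}
Hyperbolicity is Proposition \ref{ishyperbolic}. Every edge of $G_{6,2}$ has weight $2$, so every vertex is even. Let $S$ consist of three alternate vertices of the cycle of length six. No two of them are adjacent, and the apexes keep $G_{6,2}-S$ connected. So $S$ is admissible.

Fix one label in $S$. The $S$-trees with $n$ vertices in which no edge at the base vertex carries this label are in bijection with the rooted binary trees with $n$ vertices. Their number is the Catalan number $\frac1{n+1}\binom{2n}{n}$. By Proposition \ref{unfold}, they give distinct index $n$ subgroups $\Gamma_T$ of $\pi_1(Y)$, and the corresponding covers are L-spaces.

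Each $\Gamma_T$ contains the normal subgroup $N=\pi_1(Y)\cap\ker f$. This subgroup is nontrivial, because $\pi_1(Y)/N\cong W$ has torsion and $\pi_1(Y)$ does not. By Lemma \ref{fewduplicates},
$$\ell_n(Y)\geq\frac{1}{An(n+1)}\binom{2n}{n},$$
and the right-hand side exceeds $3^n$ for large $n$.
\end{proof}

\begin{remark}
In the last proof, the link $L(G_T)$ has $3n-2(n-1)=n+2$ rings lying over the rings at $S$, and at least one further component. The first homology of a double branched cover with $\Z/2$ coefficients has dimension one less than the number of components. So these $n$-fold L-space covers have Heegaard genus at least $n+2$.
\end{remark}

\end{document}
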